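# Smale's construction for bistable cooperative systems: a global classification, and universality with two components

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Call a vector field $f$ on $\mathbb R^n$ *strictly cooperative* if $\partial f_i/\partial u_j>0$ for all $i\ne j$. Put $S(u)=\sum u_i$, $H=S^{-1}(0)$ and $\mathbf 1=(1,\dots,1)$. The orders $\le$ and $\ll$ are componentwise. Call $f$ *$H$-bistable* if it is strictly cooperative, is tangent to $H$, and for some $P>0$ every solution of $\dot u=f(u)$ with $\pm S(u(0))>0$ converges to $\pm P\mathbf 1$.

### Known results

Smale [S] showed that cooperative systems can have arbitrary dynamics on a compact part of $H$. Variants exist for other cones [HYZ] and for discrete systems [JE]. The strongest version with bounded solutions that I know is Enciso's [E, Theorem 1]:

*For every $C^2$ field $g$ on $H$ and every compact $R\subset H$, some $H$-bistable $f$ agrees with $g$ on $R$. If $g(w)\cdot w<0$ off $R$, no new zeros are created in $H$.*

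Enciso used this to build a three-component cooperative reaction–diffusion system with a continuum of nonconstant steady states, although every solution of its kinetics converges to one of three equilibria.

The theorem has two limitations. It alters $g$ outside $R$, so it does not say which flows occur on the separatrix $H$. It also needs more components than the dimension of the prescribed dynamics.

Dynamics of arbitrarily high dimension are known in other parabolic equations through Poláčik's method of realization of vector fields. The results I know use gradient terms in space dimension at least two [P, DP], nonlocal terms [FP], or spatially dependent sources [V]. Chaotic front motion is known in multi-component FitzHugh–Nagumo systems [CHR]. None of these treats a spatially homogeneous, two-component cooperative system on an interval.

### New results

Theorems 1 and 2 remove the first limitation. Throughout, $n\ge2$.

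**Theorem 1.** *Let $g$ be a $C^r$ vector field on $H$, $1\le r\le\infty$. Suppose that for some $P>0$,*
$$g_i(w)<0\ \text{ if } w_i=\max_j w_j\ge P,\qquad g_i(w)>0\ \text{ if } w_i=\min_j w_j\le -P. \tag{1}$$
*Then there is an $H$-bistable $C^r$ field $f$, with this $P$, such that $f=g$ on all of $H$.*

No growth condition is imposed on $g$. Enciso's theorem, including the statement on zeros, follows by applying Theorem 1 to $\theta g-(1-\theta)w$, where $\theta$ is a cutoff equal to $1$ on $R$.

An *absorbing ball* for $g$ is a smoothly embedded closed ball of full dimension which every forward orbit enters, and on whose boundary $g$ points strictly inward. The field is *dissipative* if all forward orbits eventually remain in one compact set.

**Theorem 2.** *A smooth field $g$ on $\mathbb R^{n-1}$ is smoothly conjugate to $f|_H$ for some smooth $H$-bistable $f$ if and only if it has an absorbing ball. For $n\notin\{5,6\}$, this holds if and only if $g$ is dissipative.*

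The main result removes the second limitation. With diffusion, two components suffice for dynamics of every dimension, even though the kinetics are trivial. Consider
$$u_t=u_{xx}+f(u),\qquad 0<x<\pi,\qquad u_x(0)=u_x(\pi)=0, \tag{2}$$
in $\mathcal X=C([0,\pi];\mathbb R^2)$.

**Theorem 3.** *Let $X$ be a smooth vector field on a closed manifold $M$ of any positive dimension. Let $1\le r<\infty$, and let $\mathcal U$ be a $C^r$ neighbourhood of $X$. There is a smooth, strictly cooperative $f:\mathbb R^2\to\mathbb R^2$ with the following properties.*

1. *It has exactly three zeros, all hyperbolic: the sinks $\pm\mathbf 1$ and a saddle. Every solution of $\dot u=f(u)$ converges to one of them.*
2. *All solutions of (2) are bounded. There is a forward invariant, unordered Lipschitz hypersurface $\mathcal H\subset\mathcal X$ such that every solution above it converges to $\mathbf 1$ and every solution below it converges to $-\mathbf 1$.*
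3. *There are $\tilde X\in\mathcal U$, $\delta>0$ and a $C^{r+1}$ embedding $j:M\to\mathcal X$, with image in $\mathcal H$, such that $j(q(\delta t))$ solves (2) whenever $\dot q=\tilde X(q)$.*

Thus every structurally stable flow on a closed manifold occurs in such a system, up to orbit equivalence. This includes all Anosov flows.

Theorem 3 is sharp in two respects. One component is not enough, since bounded solutions of the scalar equation converge [Ma]. Also, one cannot always take $\tilde X=X$. A steady state is determined by $u(0)\in\mathbb R^2$, so the zero field on $S^2$ cannot be realized.

To prove Theorem 3, we construct a steady state whose linearization has a Jordan block of any prescribed size. We then show that every small jet of the equation on its centre manifold can be obtained. This follows the general strategy of [P, FP]. The new ingredient is the linear construction of Section 5. As in Smale's argument, a large expansion rate $k^2$ in the direction $\mathbf 1$ gives cooperativity. We show that a coupling of size only $O(k)$ then creates the Jordan block.

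## 2. Proofs of Theorems 1 and 2

### Proof of Theorem 1

**Step 1: barriers.** We construct a smooth, strictly cooperative field $\Psi^+$ such that:

- (a) $\Psi^+\gg g$ on $H$;
- (b) $\Psi^+(t\mathbf 1)=a(t)\mathbf 1$, where $a(P)=0$ and $a<0$ on $(P,\infty)$;
- (c) $S(\Psi^+(u))>0$ if $u\le P\mathbf 1$ and $u\ne P\mathbf 1$.

For $t\ge0$, let $m(t)$ be the maximum of $g_i(w)$ over all $i$ and all $w\in H$ with $w_i=\max_jw_j=t$. This function is continuous, and negative on $[P,\infty)$. Choose a smooth $a$ as in (b), with $a>m$ on $[0,\infty)$ and $a(t)\ge P-t$ for $t\le P$. Choose a smooth $\eta:\mathbb R\to(0,1/n]$ with $a-2n\eta>m$ on $[0,\infty)$. Set
$$\Psi_i^+(u)=a(u_i)+\sum_{j\ne i}\big[\eta(u_i)\arctan(u_j-u_i)+b(u_i,u_j)\big],$$
where $b(t,t')\ge0$ is smooth, nondecreasing in $t'$, and zero for $t'\le t$.

This field is strictly cooperative and satisfies (b). For $u\le P\mathbf 1$ we have $\arctan(u_j-u_i)\ge-(P-u_j)$. Hence $S(\Psi^+(u))\ge\frac1n\sum(P-u_j)$, which gives (c).

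For $b=0$, the inequality $\Psi_i^+(w)>g_i(w)$ fails only on a closed set $Z_i\subset H$ on which $w_i<\max_jw_j$. For each integer $l\ge0$, the image of $Z_i\cap\{l\le\max_j w_j\le l+1\}$ under $w\mapsto(w_i,\max_jw_j)$ is a compact subset of $\{t'>t\}$. Cover it by the positivity sets of finitely many products of a bump in $t$ and a nondecreasing step in $t'$, each supported in $\{t'>t,\ t'\ge l-1\}$. Let $b$ be the sum, over $i$ and $l$, of sufficiently large multiples of these products. The sum is locally finite, and (a) holds.

Applying the construction to $-g(-w)$ and reflecting gives $\Psi^-$, with $\Psi^-\ll g$ on $H$ and the reflected versions of (b) and (c).

**Step 2: gluing.** Write $u=w+t\mathbf 1$ with $w\in H$. Let $\Lambda$ be smooth, equal to $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, with $\Lambda'>0$ in between. Define $C^r$ functions $\beta_i:H\to(-1,1)$ by $g_i=\Psi_i^-+\Lambda(\beta_i)(\Psi_i^+-\Psi_i^-)$. Put
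$$f_i(u)=\Psi_i^-(u)+\Lambda\Big(\frac t{\varepsilon(w)}+\beta_i(w)\Big)\big(\Psi_i^+(u)-\Psi_i^-(u)\big).$$
Here $\varepsilon$ is smooth, $0<\varepsilon<P/2$, and $|\nabla\varepsilon|\le1/(4n)$. A radially decreasing function with these properties can be chosen below any given positive continuous function.

We have $f=g$ on $H$, and $f=\Psi^\pm$ where $\pm t\ge2\varepsilon(w)$. In the layer $|t|\le2\varepsilon(w)$,
$$\partial_{u_j}\big(t/\varepsilon(w)\big)\ge 1/(2n\varepsilon(w)).$$
Take $\varepsilon$ pointwise so small that this bound exceeds $|\nabla\beta_i|$ and that $\Psi^+\gg\Psi^-$ in the layer. For $j\ne i$, the derivative $\partial_jf_i$ is then a convex combination of the $\partial_j\Psi_i^\pm$ plus a nonnegative term. So $f$ is strictly cooperative.

There are positive continuous functions $c,C$ on $H$, independent of $\varepsilon$, such that
$$f_i(u)-g_i(w)\ge c(w)\,t/\varepsilon(w)-C(w)\,t\qquad\text{for }0<t\le2\varepsilon(w).$$
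We also require $\varepsilon<c/C$. Since $S(g)=0$, this gives $S(f)>0$ in the upper half of the layer. Likewise we arrange $S(f)<0$ in the lower half.

**Step 3: convergence.** Let $S(u(0))>0$. Then $S$ stays positive. By (b) and comparison with diagonal solutions, $\limsup u_i\le P$ for every $i$. So the solution is bounded, and its limit set $\omega$ lies in $\{u\le P\mathbf 1\}$.

Since $S$ increases in the upper half of the layer, $\omega$ misses $H$. Together with (c), this gives $S(f)>0$ on $\omega\setminus\{P\mathbf 1\}$. But $S(f)=0$ at a minimum point of $S$ on the invariant set $\omega$. That point is therefore $P\mathbf 1$, and $\omega=\{P\mathbf 1\}$. The case $S<0$ is symmetric. ∎

### Proof of Theorem 2

Let $D$ be an absorbing ball. Choose a smooth $\kappa>0$ such that $\kappa g$ is complete. Its backward flow identifies $\partial D\times[0,\infty)$ with the complement of $\operatorname{int}D$. By uniqueness of collars, some diffeomorphism from $D$ to the unit ball of $H$ carries $\kappa g$ to $-w$ near the boundary. Extend it by the two flows. It carries $g$ to a field that is a positive multiple of $-w$ outside the unit ball, and Theorem 1 applies.

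Conversely, let $f$ be $H$-bistable, and let $T$ be the simplex $\{w\in H:w\le P\mathbf 1\}$. If $w\in T$ and $w_i=P$, then $f_i(w)<f_i(P\mathbf 1)=0$. So the maximal invariant subset of $T$ is a compact subset of its interior. By comparison, every orbit in $H$ is bounded and has its limit set there.

For large $K$, the smooth convex body $D=\{w\in H:\sum e^{K(w_i-P)}\le1\}$ contains that compact set in its interior. On $\partial D$ the weights $e^{K(w_i-P)}$ sum to one, and as $K\to\infty$ they concentrate uniformly on indices with $w_i$ near $P$. Hence $\sum e^{K(w_i-P)}f_i(w)<0$ on $\partial D$, and $D$ is an absorbing ball.

Finally, let $g$ be dissipative. Its global attractor has a smooth, proper, strict Lyapunov function [W]. A positive sublevel set $D$ is a compact absorbing manifold with inward-pointing boundary, and its exterior is $\partial D\times[0,\infty)$. Thus $D$ is contractible. If $n-1\ge3$, then $\partial D$ is simply connected, because $\mathbb R^{n-1}$ is simply connected at infinity. So $D$ is a ball for $n-1\le3$ by the classical Schoenflies theorems, and for $n-1\ge6$ by the h-cobordism theorem [Mi, §9]. ∎

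## 3. Scalar polynomial equations are universal

The rest of the paper proves Theorem 3. The *companion field* of a function $Q$ on $\mathbb R^N$ is
$$C_Q(Y)=(Y_1,\dots,Y_{N-1},Q(Y)),\qquad Y=(Y_0,\dots,Y_{N-1}).$$
The *weight* of a monomial $\prod Y_j^{\alpha_j}$ is $\sum j\alpha_j$.

**Proposition 4.** *Given $M,X,r,\mathcal U$, there are $N\ge2$, a closed ball in $\mathbb R^N$, and a polynomial $\Pi$ such that:*

- *$\Pi(0)=0$, and all monomials of $\Pi$ have weight less than $N$;*
- *every field sufficiently $C^{r+1}$-close to $C_\Pi$ on the ball has an invariant, $C^{r+1}$ embedded copy of $M$ there, with induced field in $\mathcal U$.*

*Proof.* Call a compact invariant manifold *strongly attracting* if, for some $\alpha>(r+1)\beta\ge0$, the linearized flow is $O(e^{\beta|t|})$ on its tangent bundle, and is $O(e^{-\alpha t})$ for $t\ge0$ on its normal quotient bundle. We use the persistence theorem [F1; HPS, Theorem 4.1]: every $C^{r+1}$-close field has a $C^{r+1}$-close invariant manifold, again strongly attracting. The induced fields are then $C^r$-close.

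**Step 1: embedding, following Takens [T].** Perturb $X$ so that it has finitely many zeros, and $DX$ has distinct eigenvalues at each. Put $m=2\dim M+1$. We claim that for generic smooth $h$, the map $\iota=(h,Xh,\dots,X^{m-1}h)$ is an embedding.

Generically $h$ separates the zeros of $X$, and at each zero the covectors $dh\,(DX)^j$ span. Away from the zeros, use coordinates with $X=\partial_1$. In the appropriate jet spaces:

- the condition $\iota(q)=\iota(q')$ has codimension $m>2\dim M$;
- failure of immersion has codimension $m-\dim M+1>\dim M$;
- the condition $Xh=\dots=X^{m-1}h=0$, necessary for sharing an image with a zero, has codimension $m-1>\dim M$.

Multijet transversality proves the claim.

Add a constant to $h$ so that $0\notin\iota(M)$, and identify $M$ with $\iota(M)$. Choose a smooth $Q$ on $\mathbb R^m$ with $Q(0)=0$ and $Q\circ\iota=X^mh$. Then $C_Q|_M=X$.

**Step 2: attraction.** We use weighted Gramian feedback, a device from control theory (cf. [K]). Let $\Theta_t$ be the linearized flow on the normal quotient bundle, and let $b$ be the section given by the last basis vector of $\mathbb R^m$. For the orbit $q(t)$ through $q$, set
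$$W(q)=\int_0^1(1-t)e^{-\Lambda t}\,\big(\Theta_t^{-1}b(q(t))\big)^{\otimes2}\,dt,\qquad\Lambda>0.$$

This smooth form is positive definite. Indeed, a null covector gives a solution of the adjoint equation
$$\dot\xi_j=-\xi_{j-1}-\xi_{m-1}\partial_jQ\qquad(\xi_{-1}=0)$$
with $\xi_{m-1}\equiv0$ on $[0,1]$. Its other components then vanish successively.

Write the normal equation along an orbit as $\dot v=\mathcal Av$. Differentiating the integral gives
$$\dot W\ge\mathcal AW+W\mathcal A^T-bb^T+\Lambda W.$$
Add to $Q$ a function supported near $M$, vanishing on $M$, with normal differential $-b^TW^{-1}$. The normal equation becomes $\dot v=(\mathcal A-bb^TW^{-1})v$, and so
$$\tfrac d{dt}\,v^TW^{-1}v\le-\Lambda\,v^TW^{-1}v.$$
The tangential flow is unchanged, so $M$ is strongly attracting for large $\Lambda$. By persistence, we may now replace $Q$ by a polynomial with $Q(0)=0$.

**Step 3: raising the order.** Take $N$ larger than $m$ and than all weights in $Q$. With $D=d/dt$ and small $\theta>0$, consider
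$$(1+\theta D)^{N-m}y^{(m)}=Q(y,\dots,y^{(m-1)}).$$
Solving for $y^{(N)}$ defines a polynomial $\Pi$ of the required form.

The variables $\eta_j=(1+\theta D)^jy^{(m)}$, $0\le j<N-m$, satisfy $\theta\dot\eta_j=\eta_{j+1}-\eta_j$, where $\eta_{N-m}$ means $Q$. This fast–slow system has the attracting critical manifold $\{\eta_j=Q\text{ for all }j\}$, with slow field $C_Q$. By Fenichel's theorem [F2], over a large ball it has a slow manifold of any prescribed finite smoothness, attracting at a rate of order $1/\theta$. The field on it tends to $C_Q$ in $C^{r+1}$.

For small fixed $\theta$, therefore, $C_\Pi$ has a strongly attracting copy of $M$ with induced field as close to $X$ as we wish. A last application of persistence finishes the proof. ∎

## 4. The kinetics and a steady state

Call a smooth, strictly cooperative field $f$ on $\mathbb R^2$ *admissible* if:

- it has exactly three zeros $e_-\ll e_0\ll e_+$, where $e_\pm$ are hyperbolic sinks and $e_0$ is a hyperbolic saddle;
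- $f(t\mathbf 1)\ll0\ll f(-t\mathbf 1)$ for all large $t$.

By comparison, the solutions of the ODE and of (2) are then bounded. Bounded solutions of planar cooperative ODEs converge [Sm, Chapter 3]. An increasing affine change of each coordinate moves $e_\pm$ to $\pm\mathbf 1$ and preserves the form of (2). It therefore suffices to prove parts 2 and 3 of Theorem 3 for an admissible $f$, with $e_\pm$ in place of $\pm\mathbf 1$.

### The profile

Put $x_0=\pi/8$. Choose a smooth $\kappa\ge0$, symmetric about $\pi/2$ and supported in $(\pi/8,\pi/4)\cup(3\pi/4,7\pi/8)$, with $\int\kappa(x)\cos2x\,dx=2$. Define $U_2$ by
$$U_2''+4U_2=3\cos x-\int_0^x\kappa,\qquad U_2(0)=1,\quad U_2'(0)=0.$$
Then $U_2'=-\sin x-\frac12\int_0^x\kappa(\xi)\sin2(x-\xi)\,d\xi$. Hence $U_2=\cos x$ on $[0,x_0]$, and $U_2=\cos x+\frac12\cos2x+\text{const}$ near $\pi$. In particular, $\{U_2''\ge0\}$ is a compact subset of $(x_0,\pi)$.

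Choose a smooth $U_1$, equal to $-\cos x$ on $[0,x_0]$ and to $\text{const}-\cos x$ near $\pi$, with $U_1'>0$ on $(0,\pi)$ and $U_1''>0$ on that compact set. Thus
$$\text{at every }x\in[0,\pi],\qquad U_1''>0\ \text{ or }\ U_2''<0. \tag{3}$$

The curve $U=(U_1,U_2)$ is the graph of a smooth function $\gamma$ over $\mathcal J=U_1([0,\pi])$. Near the right endpoint, $\gamma$ is quadratic with $\gamma''\ne0$. By the endpoint formulas, $U''$ is also a smooth function of $U_1$. Put
$$\psi=U',\qquad \nu=(-\gamma'(U_1),1),\qquad \mathbf n=(1,-1).$$
Then $\nu\cdot\psi=0$, $\psi(0)=\psi(\pi)=0$ and $\psi'(\pi)=-\mathbf 1$.

Call a real matrix function $A(x)$ *allowed* if it is a smooth function of $U_1$, has positive off-diagonal entries, and satisfies $\psi''+A\psi=0$.

**Lemma 5.** *For every allowed $A$ there is an admissible $f$ with $f(U)=-U''$ and $Df(U)=A$.*

*Proof.* We first construct an admissible $f^0$ with $f^0(U)=-U''$, of the form
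$$f^0_1=K(u_1)\big(u_2-\ell(u_1)\big),\qquad f_2^0=B(u_1)-h(u_2).$$
On $\mathcal J$, define $B(U_1)=-U_2''-4U_2$. Then $B'=(3\sin x+\kappa)/U_1'$, which is positive and equals $3$ near the endpoints. By (3) and a partition of unity, there is a smooth $K>0$ on $\mathcal J$ with $4U_1''/K-U_2''>0$. Set $\ell=\gamma+U_1''/K$, so that $B+4\ell>0$ on $\mathcal J$. Extend $K$ and $B$ to $\mathbb R$ with $K>0$, $B'>0$, and $B$ affine near $\pm\infty$.

Take $m$ larger than $|\gamma|$, $|\ell|$ and $|B|/4$ on $\mathcal J$. Let $h$ be smooth with exactly two critical points, with $h(v)=-4v$ on $[-m,m]$ and $h(v)=v^3$ for large $|v|$. Then $f^0(U)=-U''$.

The set $\{f_2^0=0\}$ is an S-shaped curve with three branches over a neighbourhood of $\mathcal J$. The graph of $\ell$ over $\mathcal J$ lies between the middle and upper branches. Extend $\ell$ to the right so that it crosses the upper branch once. Extend it to the left so that it crosses the middle and lower branches once each. Make the crossings transversal, and let $\ell(v)=2v$ for large $|v|$.

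This gives three strictly ordered zeros. At each, $\ell'$ exceeds the slope $B'/h'$ of the branch, and
$$\det Df^0=K(\ell'h'-B'),\qquad \operatorname{tr}Df^0=-K\ell'-h'.$$
So the outer zeros, where $h'>0$, are sinks, and the middle one is a saddle. The condition at $\pm t\mathbf 1$ is immediate. Thus $f^0$ is admissible.

Both $A$ and $Df^0(U)$ are allowed. Their difference annihilates $\psi$, so it equals $a(U_1)\nu^T$ for a smooth $a:\mathcal J\to\mathbb R^2$. By (3), $f^0$ does not vanish on the curve $U$. Extend $\gamma$ and $a$ slightly beyond $\mathcal J$, cutting $a$ off. Do this so that, along the extended graph, $f^0\ne0$ and $Df^0+a\nu^T$ has positive off-diagonal entries.

Let $\chi$ be a logarithmic cutoff: $0\le\chi\le1$, $\chi=1$ near $0$, $\operatorname{supp}\chi\subset[-\varepsilon,\varepsilon]$ and $|t\chi'(t)|\le\varepsilon$. With $t=u_2-\gamma(u_1)$, put
$$f=f^0+\chi(t)\,t\,a(u_1).$$
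Where $f$ is modified, $Df$ is within $O(\varepsilon)$ of a convex combination of $Df^0$ and $Df^0+a\nu^T$, evaluated on the graph. Also $f-f^0=O(\varepsilon)$. So $f$ is admissible for small $\varepsilon$. ∎

For a given matrix function $A$, write solutions of $v''+Av=\lambda v$ as $v=s\mathbf 1+w\mathbf n$. Those with $v'(\pi)=0$ form a two-dimensional space. Let $\Sigma$ be the set of $\lambda\in\mathbb C$ for which the map $v\mapsto(s(x_0),s'(x_0))$ is singular on this space. It is the zero set of an entire function, and it depends only on $A|_{[x_0,\pi]}$.

**Lemma 6.** *There is a symmetric allowed $A^0$, equal to $\begin{pmatrix}4&3\\3&4\end{pmatrix}$ on $[0,x_0]$, with $0\notin\Sigma$.*

*Proof.* The matrix $A=Df^0(U)+(B'-K)\binom10\nu^T$ is symmetric and allowed, and has the stated value on $[0,x_0]$. The solutions of $v''+Av=0$ with $s(x_0)=s'(x_0)=0$ are spanned by $\psi$ and the solution $\chi$ that equals $(\cos x)\mathbf n$ on $[0,x_0]$. Since $\psi'(\pi)=-\mathbf 1$, we need $\mathbf n\cdot\chi'(\pi)\ne0$.

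Perturb $A$ to $A+\theta b\,\nu\nu^T$, where $b$ is supported in an open interval near $\pi$ on which $\gamma''\ne0$. This is allowed for small $\theta$. Let $\zeta$ solve $\zeta''+A\zeta=0$ with $\zeta(\pi)=\mathbf n$ and $\zeta'(\pi)=0$. Green's formula gives
$$\frac d{d\theta}\Big|_{\theta=0}\mathbf n\cdot\chi'(\pi)=-\int b\,(\nu\cdot\zeta)(\nu\cdot\chi)\,dx.$$

Suppose a solution $v$ has $\nu\cdot v=0$ on a subinterval. There $v=\alpha\psi$ with $\alpha''\psi+2\alpha'\psi'=0$. Since $\gamma''\neq0$, the vectors $\psi,\psi'$ are independent, so $v$ is a constant multiple of $\psi$. Neither $\zeta$ nor $\chi$ is such a multiple. Hence the derivative is nonzero for some $b$, and a suitable small $\theta$ works. ∎

From now on $A=A^0$ on $[x_0,\pi]$. Thus $\Sigma$ is a fixed discrete set not containing $0$.

## 5. A Jordan block of arbitrary size

Let $I=(0,x_0/3)$ and $J=(x_0/3,2x_0/3)$. On $[0,x_0]$, define $A$ by
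$$A(s\mathbf 1+w\mathbf n)=p(x)s\,\mathbf 1+\big(c(x)s+w\big)\mathbf n. \tag{4}$$
Here $c\in C_c^\infty(I)$, and $p$ is smooth, constant near $0$ and equal to $7$ near $x_0$. The off-diagonal entries are $(p-1\pm c)/2$. So $A$ is allowed when $p-1>|c|$, and it is symmetric when $c=0$.

Let $L=\partial_x^2+A$ in $L^2$, with Neumann conditions. It is a bounded perturbation of a self-adjoint operator with compact resolvent. In particular, each vertical strip contains finitely many eigenvalues, and $\|(L-i\omega)^{-1}\|=O(1/|\omega|)$ as $\omega\to\pm\infty$.

On $[0,x_0]$, define $y$ and $z$ by
$$y''+py=\lambda y,\quad y(0)=1,\ y'(0)=0,\qquad z(x,\lambda)=\cos\big(x\sqrt{1-\lambda}\big).$$
Write $y=\sum y_j(x)\lambda^j$ and $z=\sum z_j(x)\lambda^j$.

Fix $N\ge2$ and $d\ge1$. Let $\mathcal P_l$ be the space of real homogeneous polynomials of degree $l$ in $Y_0,\dots,Y_{N-1}$. Put
$$\mathcal D=\sum_{j<N-1}Y_{j+1}\frac{\partial}{\partial Y_j},\qquad \rho(x)=\sum_{j<N}y_j(x)Y_j\in\mathcal P_1.$$
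The operator $\mathcal D$ is nilpotent on each $\mathcal P_l$, so it can be substituted for $\lambda$ in power series.

**Proposition 7.** *One can choose $p$ and $c$, with $p-1>|c|$, so that:*

- (a) *$0$ is the only eigenvalue of $L$ on the imaginary axis. Its generalized eigenspace has a basis $\varphi_0,\dots,\varphi_{N-1}$ with $L\varphi_0=0$ and $L\varphi_j=\varphi_{j-1}$. The $s$-component of $\varphi_j$ on $[0,x_0]$ is $y_j$.*
- (b) *For $1\le l\le d$, the polynomials $z(x,\mathcal D)\big[\rho(x)^l\big]$, $x\in J$, span $\mathcal P_l$.*

*Proof.* For large $k$, start with $p\ge7$ equal to $k^2$ on $[0,2x_0/3]$, and with $\int_{2x_0/3}^{x_0}p$ bounded independently of $k$. The explicit solution on $[0,2x_0/3]$ and Gronwall's inequality give
$$|y(x_0,\lambda)|+|y'(x_0,\lambda)|=O(k)\qquad\text{uniformly for }|\lambda|\le1. \tag{5}$$

**Step 1: obtaining (b).** Property (b) does not involve $c$. We obtain it by arbitrarily small perturbations of $p$, compactly supported in $J$. These preserve (5).

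Suppose a nonzero functional $\xi$ on some $\mathcal P_l$ annihilates the polynomials in (b). Choose $x_1<x_2$ in $J$, to the right of all previous perturbations, so that for every degree up to $d$ the span is already attained with $x<x_1$. The polynomial
$$\eta\in\mathbb R^N\ \longmapsto\ \xi\Big(z(x_2,\mathcal D)\big[(\textstyle\sum\eta_jY_j)^l\big]\Big) \tag{6}$$
is nonzero. Indeed, powers of linear forms span $\mathcal P_l$, and $z(x_2,\mathcal D)$ is invertible because $\cos x_2\ne0$.

Put $\omega=\sqrt{k^2-\lambda}$. A variation $\dot p$ supported in $(x_1,x_2)$ gives
$$\dot y(x_2,\lambda)=-\int\dot p(x)\,y(x,\lambda)\,\frac{\sin\omega(x_2-x)}{\omega}\,dx.$$
The kernel has the form $b_+(\lambda)e^{2i\omega x}+b_0(\lambda)+b_-(\lambda)e^{-2i\omega x}$. Here $b_+(0)\ne0$, since $y_0$ is real and not identically zero.

We claim that $\dot p\mapsto(\dot y_j(x_2))_{j<N}$ is onto $\mathbb R^N$. Otherwise there is a polynomial $q(\lambda)$, vanishing to some order $j<N$ at $0$, such that the coefficient of $\lambda^{N-1}$ in $q$ times the kernel vanishes for all $x\in(x_1,x_2)$. This coefficient is a sum of polynomials in $x$ times $e^{2ikx}$, $1$ and $e^{-2ikx}$. Since $d\omega/d\lambda\ne0$, the first polynomial has exact degree $N-1-j$. This is a contradiction.

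So small perturbations move $(y_j(x_2))_{j<N}$ through an open set, and one of them makes (6) nonzero. This enlarges one span and shrinks none. Finitely many repetitions give (b).

**Step 2: the characteristic function.** For $\lambda\notin\Sigma$ there is a unique solution $\varphi(\cdot,\lambda)=s\mathbf 1+w\mathbf n$ of $v''+Av=\lambda v$ with $v'(\pi)=0$ and $s=y$ on $[0,x_0]$. Every solution with $s'(0)=0$ and $v'(\pi)=0$ is a multiple of it. So $\lambda\notin\Sigma$ is an eigenvalue exactly when $E(\lambda):=w'(0)$ vanishes.

The function $E$ is meromorphic, and real on the real axis. Integrating $(w'z-wz')'=-cyz$ over $[0,x_0]$ gives
$$E(\lambda)=\alpha(\lambda)y(x_0,\lambda)+\beta(\lambda)y'(x_0,\lambda)+T_c(\lambda),\qquad T_c(\lambda)=\int_Ic\,yz\,dx. \tag{7}$$
The functions $\alpha,\beta$ are holomorphic near $0$ and independent of $p$ and $c$.

A nonreal $\lambda\in\Sigma$ is never an eigenvalue. To see this, suppose $v$ is an eigenfunction. Let $\tilde v$ solve the equation with $c=0$ and agree with $v$ on $[x_0,\pi]$. By (4), it has the same $s$-component as $v$. Since $\lambda\in\Sigma$, the equation with $c=0$ also has a solution $v^*\ne0$ with $s=0$ on $[0,x_0]$ and zero derivative at $\pi$.

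Some nontrivial combination of $\tilde v$ and $v^*$ has $w'(0)=0$, and so satisfies all the Neumann conditions. By self-adjointness it is zero. Thus $v$ has $s=0$ on $[0,x_0]$, and $v=\tilde v$. This makes $\lambda$ an eigenvalue of a self-adjoint operator, a contradiction.

**Step 3: prescribing the Taylor coefficients of $E$.** The $z_j$ are linearly independent on $I$, because $z_0=\cos x$ and $(\partial_x^2+1)z_j=z_{j-1}$. Choose $b_0,\dots,b_{N+1}\in C_c^\infty(I)$, independent of $k$, with $\int b_jz_i=2\delta_{ij}$ for $i,j\le N+1$.

On $I$ we have $y=\cos kx+O(1/k)$, uniformly for $|\lambda|\le1$. By the Riemann–Lebesgue lemma, as $k\to\infty$,
$$T_{b_j\cos kx}(\lambda)\to\tfrac12\int b_jz\,dx=\lambda^j+O(\lambda^{N+2}),$$
uniformly on that disc. So the matrix of the first $N+2$ Taylor coefficients of these functions tends to the identity.

By (5), (7) and Cauchy's estimates, there is therefore a combination $c=\cos kx\sum\gamma_jb_j$, with $\gamma_j=O(k)$, such that
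$$E(\lambda)=\lambda^N+O(\lambda^{N+1}). \tag{8}$$
Since $p=k^2$ on $I$, we have $p-1>|c|$ for large $k$. Fix such a $k$.

**Step 4: removing other imaginary eigenvalues.** The real functions $c_1\in C_c^\infty(I)$ with $T_{c_1}=\lambda^{N+1}+O(\lambda^{N+2})$ form a nonempty affine space, by Step 3. We claim that for $\lambda_*\ne0$, the value $T_{c_1}(\lambda_*)$ is not constant on this space.

If it were, $yz(\cdot,\lambda_*)$ would be a finite linear combination of the Taylor coefficients of $yz$ on $I$. These are exponential polynomials with frequencies $\pm k\pm1$. But $yz(\cdot,\lambda_*)$ contains the frequency $\omega+\omega'$, where $\omega^2=k^2-\lambda_*$ and $\omega'^2=1-\lambda_*$. Since $(\omega+\omega')(\omega-\omega')=k^2-1$, an equality $\omega+\omega'=\pm k\pm1$ forces $\omega=\pm k$, and hence $\lambda_*=0$. This proves the claim.

We can thus choose $c_1$ so that $T_{c_1}$ is nonzero at each of the finitely many nonzero imaginary eigenvalues. Replace $c$ by $c+\tau c_1$ with $\tau$ real. This preserves (8).

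By Step 2, a nonzero imaginary eigenvalue $\lambda$ of the new operator satisfies $F(\lambda)=-\tau$, where $F=E/T_{c_1}$ is formed with the old $E$. Conjugating gives $F(\lambda)=F(-\lambda)$. As $F=\lambda^{-1}+O(1)$ near $0$, this equation has only countably many solutions. So all but countably many small $\tau$ leave no nonzero imaginary eigenvalue.

**Step 5: the Jordan chain.** Expand $\varphi=\sum\varphi_j\lambda^j$. Then $(\partial_x^2+A)\varphi_j=\varphi_{j-1}$, with $\varphi_{-1}=0$. By (8), $\varphi_0,\dots,\varphi_{N-1}$ satisfy the Neumann conditions and $\varphi_N$ does not. The kernel of $L$ is spanned by $\varphi_0$.

If $Lv=\varphi_{N-1}$, then $v-\varphi_N$ is a multiple of $\varphi_0$ by Step 2. This would force $\varphi_N$ to satisfy the Neumann conditions. So the chain has length exactly $N$, and (a) holds. ∎

## 6. Realization: proof of Theorem 3(3)

Take $N$ and $\Pi$ from Proposition 4. Put $d_0=\deg\Pi$ and $d=Nd_0+r+1$. Take $A$ from Proposition 7 and $f$ from Lemma 5. Let $\sigma(v)$ be the $s$-component of $v$ at $x=0$, so that $\sigma(\varphi_j)=\delta_{j0}$.

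**Lemma 8.** *For $F\in L^2\otimes\mathcal P_l$, the problem*
$$(L-\mathcal D)V+F=\Phi\,\varphi_{N-1},\qquad\sigma(V)=0 \tag{9}$$
*has a unique solution $V\in D(L)\otimes\mathcal P_l$, $\Phi\in\mathcal P_l$. For $1\le l\le d$, the linear map $\mathcal T_l:C_c^\infty(J)\to\mathcal P_l$ that sends $a$ to the value of $\Phi$ for $F=a\rho^l\mathbf n$ is onto.*

*Proof.* The operator $(v,\phi)\mapsto((L-\lambda)v-\phi\varphi_{N-1},\sigma(v))$, from $D(L)\times\mathbb R$ to $L^2\times\mathbb R$, is Fredholm of index zero. It is injective at $\lambda=0$, because $\varphi_{N-1}\notin\operatorname{ran}L$ and $\sigma(\varphi_0)=1$. Its inverse is thus a power series in $\lambda$. Substituting $\mathcal D$ for $\lambda$ solves (9) uniquely.

Now take a small scalar $\lambda$ and $F=b\mathbf n$ with $b\in C_c^\infty(J)$. Let $w$ solve $w''+(1-\lambda)w+b=0$ and vanish to the right of $J$. Then $w'(0)=\int bz$. If this integral is zero, then $(w\mathbf n,0)$ solves the problem. Hence, for all $b$,
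$$\phi=m(\lambda)\int b(x)z(x,\lambda)\,dx$$
for some analytic function $m$.

Suppose $m(0)=0$. Take $\lambda=0$ and $b$ with $\int bz_0\ne0$. The solution has $\phi=0$ and $s(0)=s'(0)=0$, so $s=0$ on $[0,x_0]$. Since $0\notin\Sigma$, the solution vanishes on $[x_0,\pi]$. Then $w'(0)=\int bz_0\ne0$, which violates the Neumann condition.

So $m(\mathcal D)$ is invertible, and
$$\mathcal T_la=m(\mathcal D)\int a(x)\,z(x,\mathcal D)\big[\rho(x)^l\big]\,dx.$$
This map is onto by Proposition 7(b). ∎

**The family of nonlinearities.** Choose subspaces $\mathcal E_l\subset C_c^\infty(J)$ that $\mathcal T_l$ maps isomorphically onto $\mathcal P_l$. For $\mu=(a_1,\dots,a_d)\in\prod\mathcal E_l$ and $s=(u_1+u_2)/2$, set
$$f_\mu(u)=f(u)+\chi(s/\varepsilon_0)\sum_{l=1}^da_l\big(U_1^{-1}(u_1)\big)\,s^l\,\mathbf n.$$
Here $\chi$ is a cutoff equal to $1$ near $0$, and the coefficients are extended by zero outside $U_1(J)$. Since $s(U)=0$ on $J$, the profile $U$ is a steady state for every $\mu$.

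Consider the following equation for $V(Y)\in D(L)$ and $\Phi(Y)\in\mathbb R$, both vanishing at $Y=0$:
$$\mathcal DV+\Phi\,\partial_{Y_{N-1}}V=V_{xx}+f_\mu(U+V)-f_\mu(U),\qquad\sigma(V)=Y_0. \tag{10}$$
It says that $Y\mapsto U+V(Y)$ carries solutions of $\dot Y=C_\Phi(Y)$ to solutions of (2). Write $V_l,\Phi_l$ for the Taylor terms of degree $l$.

When $a_1=0$, the terms $V_1=\sum Y_j\varphi_j$ and $\Phi_1=0$ solve (10) in degree one. With this choice, the equation in degree $2\le l\le d$ is (9) with
$$F=a_l\rho^l\mathbf n+F_l,$$
where $F_l$ is determined recursively by $a_2,\dots,a_{l-1}$ and does not depend on $\varepsilon_0$. Therefore
$$\Phi_l=\mathcal T_la_l+(\text{a function of }a_2,\dots,a_{l-1}). \tag{11}$$
Solving successively, we find $\mu^0=(0,a_2^0,\dots,a_d^0)$ for which $\Phi_1=\dots=\Phi_d=0$.

Since $a_1^0=0$, the difference $f_{\mu^0}-f$ is $O(\varepsilon_0)$ in $C^1$. It is supported near the curve $U$, where $f\ne0$. Fix $\varepsilon_0$ so small that $f_{\mu^0}$ is admissible and has no zeros in the support of the perturbations. Then $f_\mu$ is admissible for all $\mu$ near $\mu^0$.

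**The centre manifold.** The nonlinearity is smooth from $D(L)\subset H^2$ to $H^1$, and the linearization at $(U,\mu^0)$ is $L$. Proposition 7(a) and the resolvent estimate allow us to apply the centre manifold theorem with parameters [HI, Chapter 2]. For $\mu$ near $\mu^0$, it gives an $N$-dimensional locally invariant manifold through $U$. This manifold and its reduced field have any prescribed finite smoothness, jointly in the state and $\mu$. We take smoothness $N+d+3$.

On this manifold, let $Y_j$ be the $j$-th time derivative of $\sigma(u-U)$, for $0\le j<N$. Since $\sigma(L^j\varphi_i)=\delta_{ij}$, these functions are local coordinates for all $\mu$ near $\mu^0$. In them the reduced field is a companion field $C_{\Phi(\cdot;\mu)}$, and the parametrization satisfies (10). When $a_1=0$, the tangent space at $U$ is the generalized kernel of $L$, so the Taylor terms are those computed above.

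Differentiating the degree-one part of (10) with respect to $a_1$ at $\mu^0$ gives (9) with $F=\dot a_1\rho\,\mathbf n$. So $\partial\Phi_1/\partial a_1=\mathcal T_1$. Together with (11), this shows that the derivative of
$$\mu\mapsto(\Phi_1,\dots,\Phi_d)$$
at $\mu^0$ is block triangular with invertible diagonal blocks. By the inverse function theorem, every sufficiently small polynomial of degree at most $d$ without constant term is the $d$-jet of $\Phi(\cdot;\mu)$ for some $\mu$ near $\mu^0$.

**Rescaling.** We use a variant of the usual scaling at a nilpotent singularity (cf. [ACST]). For small $\varepsilon>0$, put $\delta=\varepsilon^{d_0}$ and $Y_j=\varepsilon\delta^jZ_j$. Prescribe the $d$-jet of $\Phi$ to be $\varepsilon\delta^N\Pi(Z)$, viewed as a polynomial in $Y$.

This is possible for small $\varepsilon$. Indeed, a monomial of $\Pi$ of degree $l\le d_0$ and weight $\varpi<N$ has its coefficient multiplied by $\varepsilon^{1-l}\delta^{N-\varpi}\le\varepsilon$.

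In the time $\delta t$, the reduced field is the companion field of
$$\varepsilon^{-1}\delta^{-N}\Phi(Y;\mu)=\Pi(Z)+O(\varepsilon^{d-Nd_0}).$$
By Taylor's theorem, uniformly for $\mu$ near $\mu^0$, this estimate holds in $C^{r+1}$ on any fixed ball in $Z$. For small $\varepsilon$, Proposition 4 therefore gives an invariant copy of $M$ with induced field $\tilde X\in\mathcal U$. Composing with $Z\mapsto U+V(Y;\mu)$ gives the embedding $j$.

The set $j(M)$ is compact, invariant and close to the nonconstant state $U$. So none of its solutions converges to $e_\pm$, and it lies in the set $\mathcal H$ defined next. ∎

## 7. Bistability: proof of Theorem 3(2)

This part holds for every admissible $f$, by a standard argument (cf. [Tk]). We use the following theorem [EHS, §6]. For cooperative irreducible kinetics with bounded solutions, on a convex domain with Neumann conditions, the initial data whose solutions converge to a constant equilibrium are prevalent, hence dense, in the space of continuous functions.

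Let $\mathcal B_\pm\subset\mathcal X$ be the basins of $e_\pm$, and let $\mathcal H$ be the complement of their union. It is forward invariant. For large $t$, the constant solutions starting at $\pm t\mathbf 1$ converge to $e_\pm$. Comparison with constant solutions then shows:

- both basins are open;
- anything above a point of $\mathcal B_+$ is in $\mathcal B_+$, and anything below a point of $\mathcal B_-$ is in $\mathcal B_-$;
- every line $u+\mathbb R\mathbf 1$ meets both basins, and hence meets $\mathcal H$.

Suppose $\mathcal H$ contains two distinct ordered points. By strong monotonicity and the second property, it contains an open order interval. By density, this interval contains points $u\ll v$ whose solutions converge to constant equilibria. Both limits must be $e_0$.

Let $\xi\gg0$ be a left Perron eigenvector of $Df(e_0)$, with eigenvalue $\lambda>0$. The positive function $q(t)=\int\xi\cdot(v-u)\,dx$ satisfies $\dot q\ge(\lambda-o(1))q$. This contradicts $q\to0$.

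So $\mathcal H$ is unordered, and each line $u+\mathbb R\mathbf 1$ meets it in exactly one point $u+\tau(u)\mathbf 1$. Unorderedness gives $|\tau(u)-\tau(v)|\le\|u-v\|_\infty$. Thus $\mathcal H$ is a Lipschitz graph over any closed complement of $\mathbb R\mathbf 1$, with $\mathcal B_+$ above it and $\mathcal B_-$ below it. This completes the proof of Theorem 3. ∎
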